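\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\Spin}{\mathrm{Spin}(7)}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Dir}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Einstein doubly warped and homogeneous $\G$ and $\Spin$ manifolds]{Einstein doubly warped and homogeneous $\mathbf{G_2}$ and $\mathbf{Spin(7)}$ manifolds}
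\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complete Einstein manifolds of negative scalar curvature carrying a $\G$-structure of strict type $\X_2\oplus\X_3$, or a non-parallel balanced $\Spin$-structure. Both types are missing from the realization theorems of Manero and Ugarte, and the second completes their list for $\Spin$. We also decide the case they left open for warped $\G$-structures: the strict type $\X_1\oplus\X_2\oplus\X_4$ never occurs. Finally, we show that exactly eight of the sixteen Fern\'andez--Gray classes are strict types of homogeneous Einstein $\G$ manifolds of negative scalar curvature. Seven of them occur on a single product of two hyperbolic spaces.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\noindent
The Einstein equation restricts the intrinsic torsion of a geometric structure. The best known instance is Goldberg's conjecture on compact almost K\"ahler Einstein manifolds, whose non-compact version fails~\cite{ADM}. Closed $\G$-structures are more rigid. If the induced metric is Einstein, they are parallel on compact manifolds, by Cleyton and Ivanov~\cite{CI1} (see also~\cite{Br}), and on complete manifolds, by Payne~\cite{Pa}. Fern\'andez, Fino and Manero~\cite{FFM} excluded left-invariant closed and coclosed structures on non-flat Einstein solvmanifolds. In the opposite direction, Fino and Raffero~\cite{FR} found a homogeneous Einstein example of type $\X_2\oplus\X_4$.

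Manero and Ugarte~\cite{MU} asked which torsion classes are compatible with an Einstein metric of given sign. Using warped products over an interval, they realized every class allowed by the scalar curvature formula, with these exceptions \cite[Theorems~5.2 and~7.7]{MU}:
\begin{itemize}
\item the $\G$-class $\X_1\oplus\X_2\oplus\X_4$, for each sign, where the existence of warped examples was left undecided;
\item the $\G$-classes $\X_2$, $\X_3$, $\X_2\oplus\X_3$ and the balanced $\Spin$-class $\Y_2$, for negative scalar curvature, where they showed that warped examples do not exist.
\end{itemize}
They asked whether these classes contain Einstein manifolds at all \cite[Questions~5.3, 5.4 and~7.8]{MU}. In this paper we answer affirmatively for $\X_2\oplus\X_3$ and $\Y_2$, with complete examples. We remove the undecided case from the warped classification, and we solve the problem for all classes in the homogeneous setting with negative scalar curvature (Theorems~\ref{main-warped}, \ref{main-hom} and~\ref{main-spin7}).

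Section~\ref{sec-G2} fixes the notation. In Section~\ref{sec-warped} we prove that no warped $\G$-structure, Einstein or not, has strict type $\X_1\oplus\X_2\oplus\X_4$. The same computation gives a negative answer to \cite[Question~5.1]{MU}.

The new examples appear in Section~\ref{sec-doubly}. The base of the warped product is now a plane, and the fibers are a line and a hyperk\"ahler $4$-manifold. The hyperk\"ahler triple is rotated by an angle that depends linearly on the base point. This leaves the metric unchanged but moves $\tau_1$ freely in the plane. We obtain seven strict types with one Einstein metric. The examples are homogeneous when the fiber is $\R^4$, and complete but not locally homogeneous when it is a K3 surface.

The next two sections contain obstructions. In Section~\ref{sec-tau0} we show that a complete Einstein $\G$ manifold with $\tau_3=0$ and $\tau_0$ a non-zero constant is nearly parallel. In Section~\ref{sec-solv} we estimate the Dirac operator of an Einstein solvmanifold. The estimate excludes the whole class $\X_1\oplus\X_2\oplus\X_3$ among left-invariant structures on completely solvable groups. It also produces a structure in the class $\X_2\oplus\X_3$ on every $7$-dimensional Einstein solvmanifold of rank at least two, and it gives a new proof of the coclosed theorem of~\cite{FFM}.

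Section~\ref{sec-class} collects the classification results for $\G$, and Section~\ref{sec-spin7} treats $\Spin$. We do not settle the existence of non-homogeneous Einstein structures of strict type $\X_3$ or $\X_1\oplus\X_2\oplus\X_4$ outside the cases above, nor of incomplete ones of type $\X_2$.

\section{$\G$-structures}\label{sec-G2}

\noindent
All manifolds are connected. A $\G$-structure $\varphi$ on a $7$-manifold $M$ determines a metric $g$, an orientation and a cross product. Its torsion forms $\tau_0\in\mathcal{C}^\infty(M)$, $\tau_1\in\Omega^1(M)$, $\tau_2\in\Omega^2_{14}(M)$ and $\tau_3\in\Omega^3_{27}(M)$ are uniquely determined by
\begin{equation}\label{torsion}
d\varphi=\tau_0\,{\ast\varphi}+3\,\tau_1\wedge\varphi+\ast\tau_3,\qquad
d{\ast\varphi}=4\,\tau_1\wedge\ast\varphi+\tau_2\wedge\varphi ,
\end{equation}
where $\Omega^2_{14}(M)$ consists of the $2$-forms $\beta$ with $\beta\wedge\ast\varphi=0$. The Fern\'andez--Gray components $\X_1,\X_2,\X_3,\X_4$ correspond to $\tau_0,\tau_2,\tau_3,\tau_1$, in this order~\cite{FG,Br}. The \emph{strict type} of $\varphi$ is the sum of the components whose torsion form is not identically zero. We write $\mathcal{P}$ for the empty sum and $\X$ for the full sum. The strict type $\X_1\oplus\X_2$ does not exist~\cite{CMS}. A conformal change multiplies $\tau_0$, $\tau_2$ and $\tau_3$ by positive functions. By~\cite{Br},
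\begin{equation}\label{scal}
Scal(g)=12\,d^*\tau_1+\tfrac{21}{8}\,\tau_0^2+30\,|\tau_1|^2-\tfrac12|\tau_2|^2-\tfrac12|\tau_3|^2 .
\end{equation}
The letter $\lambda$ always denotes an Einstein constant, $Ric=\lambda g$.

Let $e_1,e_2$ be orthonormal vectors and $e_3=e_1\times e_2$. Let $\eta^1,\eta^2,\eta^3$ be their metric duals and $V$ their orthogonal complement. Then
\begin{equation}\label{split}
\varphi=\eta^{123}-\sum_i\eta^i\wedge\omega_i,\qquad
\ast\varphi=\vol_V-\sum_i\star\eta^i\wedge\omega_i .
\end{equation}
Here $(\star\eta^1,\star\eta^2,\star\eta^3)=(\eta^{23},\eta^{31},\eta^{12})$, and in a suitable orthonormal coframe of $V$ the forms $\omega_i$ are the self-dual forms $v^{12}+v^{34}$, $v^{13}+v^{42}$, $v^{14}+v^{23}$. Conversely, any such data define a $\G$-structure.

We identify $w\in\R^3$ with $\sum w_i\eta^i$, and put $\omega_w=\sum w_i\omega_i$ and $\widehat w=2\star w+\omega_w$. From $\omega_i\wedge\omega_j=2\delta_{ij}\vol_V$ we get $\widehat w\wedge\ast\varphi=0$, so $\widehat w\in\Omega^2_{14}$, and
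\begin{equation}\label{hat}
w\wedge\ast\varphi=w\wedge\vol_V-\eta^{123}\wedge\omega_w,\qquad
\widehat w\wedge\varphi=-2\,w\wedge\vol_V-\eta^{123}\wedge\omega_w .
\end{equation}

We will also use the spinorial description of~\cite{ACFH}. On the real spin module $\Delta=\R^8$, with $X\cdot X=-|X|^2$, forms of degree $1$ and $2$ act skew-symmetrically and forms of degree $3$ and $4$ act symmetrically. A $\G$-structure inducing $g$ is given by a unit spinor $\chi$, and $\{\chi,e_1\chi,\dots,e_7\chi\}$ is an orthonormal basis of $\Delta$. Up to sign, the components of $\varphi$ and $\ast\varphi$ are $\langle e_ie_je_k\chi,\chi\rangle$ and $\langle e_ie_je_ke_l\chi,\chi\rangle$. The annihilator of $\chi$ in $\mathfrak{so}(7)$ is $\mathfrak{g}_2$. The Dirac operator satisfies
\begin{equation}\label{dirac}
\Dir\chi=c_0\,\tau_0\,\chi+c_1\,\tau_1\cdot\chi
\end{equation}
for universal non-zero constants $c_0,c_1$.

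\section{Warped $\G$-structures}\label{sec-warped}

\noindent
Let $(\omega,\Psi=\psi_++i\psi_-)$ be an $\mathrm{SU}(3)$-structure on a $6$-manifold $L$. With $z=\pi_0+i\sigma_0$, its torsion forms~\cite{BV} are given by
\begin{equation}\label{su3}
d\omega=\tfrac32\im(\bar z\Psi)+\nu_1\wedge\omega+\nu_3,\qquad
d\Psi=z\,\omega^2+\pi_1\wedge\Psi-(\pi_2+i\sigma_2)\wedge\omega .
\end{equation}
Here $\pi_0,\sigma_0$ are functions, $\nu_1,\pi_1$ are $1$-forms, $\pi_2,\sigma_2$ are primitive $(1,1)$-forms, and $\nu_3$ is a primitive form of type $(2,1)+(1,2)$. A \emph{warped $\G$-structure} in the sense of~\cite{MU} is a $3$-form
$$
\varphi=f(t)^2\,\omega\wedge dt+f(t)^3\re\big(e^{i\theta(t)}\Psi\big)
$$
on $I\times L$, where $I$ is an interval and $f>0$.

\begin{lemma}\label{lem-su3}
If $z$ is a non-zero constant, $\pi_2=\sigma_2=\nu_3=0$ and $\pi_1=\nu_1$, then $\nu_1=0$.
\end{lemma}

\begin{proof}
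Differentiating~\eqref{su3} gives
$$
0=d\nu_1\wedge\omega,\qquad 0=z\,\nu_1\wedge\omega^2+d\nu_1\wedge\Psi .
$$
In dimension six, the product with $\omega$ is injective on $2$-forms and the product with $\omega^2$ is injective on $1$-forms. Hence $d\nu_1=0$, and then $\nu_1=0$.
\end{proof}

In particular, there is no $\mathrm{SU}(3)$-structure whose non-zero torsion forms are $\sigma_0=-2$ and $\nu_1=\pi_1$. This answers \cite[Question~5.1]{MU}.

\begin{theorem}\label{no124}
A warped $\G$-structure with $\tau_3=0$ has $\tau_0\equiv0$ or $\tau_2\equiv0$. Hence its strict type is not $\X_1\oplus\X_2\oplus\X_4$.
\end{theorem}

\begin{proof}
After a conformal change and a change of the variable $t$, we may take $f=1$. Put $\Psi_\theta=e^{i\theta}\Psi$ and $z_\theta=e^{i\theta}z$. Then $\ast\varphi=\frac12\omega^2+\im\Psi_\theta\wedge dt$ and
$$
d\varphi=(\re z_\theta)\,\omega^2+\pi_1\wedge\re\Psi_\theta-\re\big(e^{i\theta}(\pi_2+i\sigma_2)\big)\wedge\omega+(d\omega+\theta'\im\Psi_\theta)\wedge dt .
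$$
Write $3\tau_1=a\,dt+\vartheta$ with $\vartheta(\partial_t)=0$. Since $\tau_3=0$, we also have
$$
d\varphi=\tfrac12\tau_0\,\omega^2+\vartheta\wedge\re\Psi_\theta+(\tau_0\im\Psi_\theta+\vartheta\wedge\omega-a\re\Psi_\theta)\wedge dt .
$$
We compare $\mathrm{SU}(3)$-components, using $\bar z\Psi=\bar z_\theta\Psi_\theta$ in~\eqref{su3}. This gives $\tau_0=2\re z_\theta=\frac32\re z_\theta+\theta'$, and therefore
$$
\tau_0=4\theta',\qquad \re(e^{i\theta}z)=2\theta',\qquad \re\big(e^{i\theta}(\pi_2+i\sigma_2)\big)=0,\qquad \pi_1=\nu_1,\qquad \nu_3=0 .
$$

Suppose that $\tau_0\not\equiv0$. Then $\theta$ takes two values whose difference is not in $\pi\mathbb{Z}$. Evaluating the second and third equations at these two values shows that $z$ is constant and that $\pi_2=\sigma_2=0$. Moreover $z\neq0$, because $\theta'\not\equiv0$. Lemma~\ref{lem-su3} gives $\nu_1=\pi_1=0$. Thus $d{\ast\varphi}=2(\im z_\theta)\,dt\wedge\ast\varphi$, so $\tau_2=0$.
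\end{proof}

\section{Einstein doubly warped $\G$ manifolds}\label{sec-doubly}

\noindent
Let $(X,g_X)$ be a hyperk\"ahler $4$-manifold, with K\"ahler forms $\varpi=(\varpi_1,\varpi_2,\varpi_3)$ ordered as the forms $\omega_i$ in~\eqref{split}. On $M=\R^3\times X$, with coordinates $(s,t,x)$ on $\R^3$, consider the metric
\begin{equation}\label{metric7}
g=\big(ds^2+e^{2s}g_X\big)+\big(dt^2+e^{4t}dx^2\big).
\end{equation}
The first factor is Einstein with constant $-4$, because $g_X$ is Ricci flat. The second is a hyperbolic plane of curvature $-4$. So $g$ is Einstein with $\lambda=-4$, and it is complete if $g_X$ is complete.

Fix $p,q\in\R$ and $n\in\R^3$, and let $L_n\in\mathfrak{so}(3)$ be the map $v\mapsto n\times v$. Set
\begin{equation}\label{data}
\eta^1=ds,\quad \eta^2=dt,\quad \eta^3=e^{2t}dx,\qquad
(\omega_1,\omega_2,\omega_3)^T=e^{2s}\exp\big((ps+qt)L_n\big)\,\varpi^T .
\end{equation}
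Then~\eqref{split} defines a $\G$-structure $\varphi$ with metric~\eqref{metric7}. We call it \emph{doubly warped}. We write $\beta=p\,\eta^1+q\,\eta^2$, identified with $(p,q,0)\in\R^3$.

\begin{theorem}\label{torsion-doubly}
The torsion forms of a doubly warped $\G$-structure satisfy
$$
\tau_0=-\tfrac47\langle\beta,n\rangle,\qquad
\tau_1=\tfrac16\big(4\eta^1+2\eta^2+\beta\times n\big),\qquad
\tau_2=\widehat w,\quad w=\tfrac13\big(-2\eta^1+2\eta^2+\beta\times n\big).
$$
Moreover, $\tau_3=0$ if and only if $q=n_1=n_2=0$ and $p\,n_3=-2$.
\end{theorem}

\begin{proof}
The structure equations are
\begin{equation}\label{structure}
d\eta^1=d\eta^2=0,\qquad d\eta^3=2\eta^{23},\qquad
d\omega_i=2\eta^1\wedge\omega_i+\sum_{j,k}\epsilon_{ijk}\,n_j\,\beta\wedge\omega_k ,
\end{equation}
and $d\vol_V=4\eta^1\wedge\vol_V$. Since $d\eta^{23}=d\eta^{12}=0$ and $d\eta^{31}=2\eta^{123}$, we get
$$
d{\ast\varphi}=4\eta^1\wedge\vol_V-\eta^{123}\wedge\omega_v,\qquad v=2\eta^1+2\eta^2+\beta\times n .
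$$
By~\eqref{hat}, this equals $4\tau_1\wedge\ast\varphi+\widehat w\wedge\varphi$ when $4\tau_1-2w=4\eta^1$ and $4\tau_1+w=v$. Solving these equations gives $\tau_1$ and $\tau_2$.

Next, $d\varphi=-2\eta^{23}\wedge\omega_3+\sum_i\eta^i\wedge d\omega_i$. Using $(n\times e_k)\times\beta=\langle\beta,n\rangle e_k-\beta_k\,n$, we obtain
$$
d\varphi=-\sum_{l,k}Q_{lk}\star\eta^l\wedge\omega_k,\qquad
Q=2E_{13}+2E_{32}-2E_{23}+n\beta^T-\langle\beta,n\rangle I ,
$$
where $E_{lk}$ are the elementary matrices. Hence $\tau_0=\frac17\langle d\varphi,\ast\varphi\rangle=\frac27\tr Q=-\frac47\langle\beta,n\rangle$.

The forms $u\wedge\varphi$ with $u\in\R^3$ are exactly those of the above shape with a skew-symmetric matrix. So $\tau_3=0$ if $Q$ is skew-symmetric. Conversely, if $\tau_3=0$, the $\vol_V$-component of the first equation in~\eqref{torsion} gives $\tau_0=0$. Then $d\varphi=3\tau_1\wedge\varphi$, and $Q$ is skew-symmetric. Finally, $Q$ is skew-symmetric if and only if $n\beta^T+\beta n^T=-2(E_{13}+E_{31})$. As $\beta_3=0$, this is the stated condition.
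\end{proof}

Take now $n=(\varepsilon p,\varepsilon q,1)$ with $\varepsilon\in\R$. Then $\beta\times n=(q,-p,0)$, so
$$
\tau_0=-\tfrac47\varepsilon(p^2+q^2),\qquad 6\tau_1=(q+4)\,ds+(2-p)\,dt,\qquad 3w=(q-2)\,ds+(2-p)\,dt ,
$$
and $\tau_3=0$ only for $(p,q,\varepsilon)=(-2,0,0)$. This gives Table~\ref{table}.

\begin{table}[h]
\caption{\textbf{Doubly warped $\G$-structures with the Einstein metric \eqref{metric7}}}\label{table}
\begin{tabular}{|c|c|c|}\hline
$(p,q,\varepsilon)$ & Non-zero torsion forms & Strict type\\ \hline\hline
$(2,-4,0)$ & $\tau_2,\ \tau_3$ & $\X_2\oplus\X_3$\\ \hline
$(-2,0,0)$ & $\tau_1,\ \tau_2$ & $\X_2\oplus\X_4$\\ \hline
$(2,2,0)$ & $\tau_1,\ \tau_3$ & $\X_3\oplus\X_4$\\ \hline
$(2,-4,1)$ & $\tau_0,\ \tau_2,\ \tau_3$ & $\X_1\oplus\X_2\oplus\X_3$\\ \hline
$(2,2,1)$ & $\tau_0,\ \tau_1,\ \tau_3$ & $\X_1\oplus\X_3\oplus\X_4$\\ \hline
$(0,0,0)$ & $\tau_1,\ \tau_2,\ \tau_3$ & $\X_2\oplus\X_3\oplus\X_4$\\ \hline
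$(1,0,1)$ & $\tau_0,\ \tau_1,\ \tau_2,\ \tau_3$ & $\X$\\ \hline
\end{tabular}
\end{table}

\begin{corollary}\label{cor-seven}
For every complete hyperk\"ahler $4$-manifold $X$, the complete Einstein metric~\eqref{metric7} is induced by $\G$-structures of each of the seven strict types in Table~\ref{table}. For $X=\R^4$ they are homogeneous $\G$-structures on the product $\mathbb{H}^5\times\mathbb{H}^2$ of hyperbolic spaces of curvatures $-1$ and $-4$.
\end{corollary}

\begin{proof}
Only homogeneity remains to be proved. The group $\mathrm{SO}(4)$ acts on the self-dual forms of $\R^4$ through all of $\mathrm{SO}(3)$. So it has a one-parameter subgroup $\rho(u)$ with $\rho(u)^*\varpi^T=\exp(-uL_n)\varpi^T$. The forms~\eqref{data} are invariant under the translations in $x$ and in $y\in\R^4$, and under the maps
$$
(s,t,x,y)\longmapsto\big(s+a,\ t+b,\ e^{-2b}x,\ e^{-a}\rho(pa+qb)\,y\big),\qquad a,b\in\R .
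$$
These maps generate a simply transitive solvable group $\R^2\ltimes\R^5$.
\end{proof}

\begin{example}
The structure of strict type $\X_2\oplus\X_3$ is given by
$$
\omega_1+i\omega_2=e^{2s+i(2s-4t)}(\varpi_1+i\varpi_2),\qquad \omega_3=e^{2s}\varpi_3 .
$$
Here $w=-2\eta^1$ and $Q=2(E_{13}+E_{31})-2(E_{23}+E_{32})$. Thus $|\tau_2|^2=24$ and $|\tau_3|^2=32$, and~\eqref{scal} gives $Scal(g)=-28=7\lambda$, as it should. If $X$ is a K3 surface, the curvature of $g$ is unbounded as $s\to-\infty$, so $g$ is not locally homogeneous.
\end{example}

\section{Einstein $\G$ manifolds with $\tau_3=0$ and constant $\tau_0$}\label{sec-tau0}

\noindent
We now study the class $\X_1\oplus\X_2\oplus\X_4$ without assuming a warped product. The proof starts from a twisted form of B\"ar's cone construction~\cite{Bar}. Related descriptions, of circle quotients of $\Spin$ manifolds and of the class $\X_1\oplus\X_4$, are in~\cite{Fo} and~\cite{CI2}.

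\begin{theorem}\label{constant}
Let $\varphi$ be a $\G$-structure with $\tau_3=0$ and $\tau_0$ a non-zero constant. If its metric is complete and Einstein, then $\varphi$ is nearly parallel.
\end{theorem}

\begin{proof}
Multiplying $\varphi$ by a non-zero constant, we may assume that $\tau_0=4$. Then
\begin{equation}\label{twisted}
d\varphi=4\,{\ast\varphi}+4\,\vartheta\wedge\varphi,\qquad \vartheta=\tfrac34\tau_1 .
\end{equation}
On $\R\times M$ put $\eta^0=ds+\vartheta$ and $\tilde g=(\eta^0)^2+g$. The form
$$
\tfrac14\,d(e^{4s}\varphi)=e^{4s}(\eta^0\wedge\varphi+\ast\varphi)
$$
is a closed $\Spin$-structure with metric $e^{2s}\tilde g$. It is therefore parallel, and $e^{2s}\tilde g$ is Ricci flat~\cite{Fe}. The formula for a conformal change in dimension eight \cite[1.159]{Be} gives
\begin{equation}\label{conf}
Ric(\tilde g)=6\big(\tilde\nabla ds-ds\otimes ds\big)+\mu\,\tilde g,\qquad \mu=\tr\tilde\nabla ds+6|ds|^2 .
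\end{equation}

Let $F=d\vartheta$, with $|F|^2=\sum_{i<j}F_{ij}^2$, and let $\Sigma$ be the symmetric part of $\nabla\vartheta$. The projection to $M$ is a Riemannian submersion whose fibers are the geodesic orbits of the unit Killing field $\partial_s$. Hence, for horizontal $Y,Z$ (see \cite[Chapter~9]{Be}),
$$
Ric(\tilde g)(\partial_s,\partial_s)=\tfrac12|F|^2,\qquad
Ric(\tilde g)(Y,Z)=\lambda\,g(Y,Z)-\tfrac12\langle\iota_YF,\iota_ZF\rangle .
$$
Since $ds=\eta^0-\vartheta$ and $\eta^0$ is dual to a Killing field, $\tilde\nabla ds$ vanishes on $(\partial_s,\partial_s)$ and equals $-\Sigma$ on horizontal vectors. In particular $\mu=-\dv\vartheta+6+6|\vartheta|^2$. The $(\partial_s,\partial_s)$-component of~\eqref{conf} gives $\mu=6+\frac12|F|^2$, that is,
\begin{equation}\label{div}
\dv\vartheta=6|\vartheta|^2-\tfrac12|F|^2 .
\end{equation}
With $k=1-\lambda/6$, the horizontal components give
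\begin{equation}\label{sigma}
\Sigma(Y,Y)=\tfrac1{12}|\iota_YF|^2-\vartheta(Y)^2+\big(k+\tfrac1{12}|F|^2\big)|Y|^2 .
\end{equation}
Comparing the trace of~\eqref{sigma} with~\eqref{div}, we find
\begin{equation}\label{normF}
|\vartheta|^2-k=\tfrac5{28}|F|^2 .
\end{equation}
Now put $Y=\vartheta^\sharp$ in~\eqref{sigma}. Using~\eqref{normF} and $|\iota_YF|\le|Y||F|$, we get
$$
\Sigma(\vartheta^\sharp,\vartheta^\sharp)=\tfrac1{12}|\iota_{\vartheta^\sharp}F|^2-\tfrac2{21}|F|^2|\vartheta|^2\le-\tfrac1{84}|F|^2|\vartheta|^2 .
$$

Suppose that $F\not\equiv0$. Then there is a point where both $F$ and $\vartheta$ are non-zero. Along the integral curve of $-\vartheta^\sharp/|\vartheta|$ that starts there, the function $u=|\vartheta|$ satisfies
$$
u'=-\frac{\Sigma(\vartheta^\sharp,\vartheta^\sharp)}{u^2}\ \ge\ \frac{|F|^2}{84}=\frac{u^2-k}{15},\qquad u(0)>0,\quad u(0)^2>k .
$$
Thus $u$ increases, and the curve stays away from the zeros of $\vartheta$. It has unit speed, so by completeness it is defined for all positive times. But the inequality forces $u$ to blow up in finite time, a contradiction.

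Hence $d\vartheta=0$. Differentiating~\eqref{twisted} now gives $d{\ast\varphi}=4\vartheta\wedge\ast\varphi$, so $\tau_2=0$ and $\tau_1=\vartheta=\frac34\tau_1$. Therefore $\tau_1=0$.
\end{proof}

\begin{corollary}\label{cor-hom124}
No homogeneous Einstein $\G$ manifold, with any sign of the scalar curvature, has strict type $\X_1\oplus\X_4$ or $\X_1\oplus\X_2\oplus\X_4$.
\end{corollary}

\section{$\G$-structures on Einstein solvmanifolds}\label{sec-solv}

\noindent
In this section $S$ is a simply connected solvable Lie group of dimension seven, with a left-invariant Einstein metric of constant $\lambda<0$. Write its Lie algebra as an orthogonal sum $\fs=\fa\oplus\fn$, where $\fn$ is the nilradical. The \emph{rank} is $r=\dim\fa$. For $A\in\fa$, let $S_A$ and $K_A$ be the symmetric and skew-symmetric parts of $\ad A|_\fn$. Define $H\in\fa$ by $\langle H,A\rangle=\tr S_A$.

We use the following results of Heber and Lauret (\cite{He,La1} and \cite[Section~4]{La2}).
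\begin{enumerate}
\item[(S1)] The subspace $\fa$ is an abelian subalgebra. The maps $S_A$, $K_A$ $(A\in\fa)$ are mutually commuting derivations of $\fn$, and $\tr S_A^2=|\lambda||A|^2$.
\item[(S2)] The number $h=|H|$ is positive. With $\nu=H/h$, the derivation $D=S_\nu$ is positive definite, and the Ricci operator of $\fn$ is $Ric_\fn=\lambda I+hD$. Note that $\tr D=h$ and $\tr D^2=|\lambda|$.
\item[(S3)] Replacing each $\ad A|_\fn$ by $S_A$ gives an isometric solvmanifold.
\end{enumerate}
The groups in Corollary~\ref{cor-seven} with $\beta\ne0$ have non-zero $K_A$. They are modifications, in the sense of Gordon and Wilson~\cite{GW}, of the usual solvable model of $\mathbb{H}^5\times\mathbb{H}^2$.

\subsection{The Dirac operator}

Let $\gamma_\fs(Y,Z,W)$ be the cyclic sum of $\langle[Y,Z],W\rangle$ on $\fs$, and let $\gamma$ be the analogous $3$-form of $\fn$. The Koszul formula gives the known expression $\Dir=\frac14\gamma_\fs-\frac12H$ on left-invariant spinors (compare~\cite{BMM}). Take an orthonormal basis $A_1=\nu,A_2,\dots,A_r$ of $\fa$, and let $k_\alpha=\langle K_{A_\alpha}\cdot,\cdot\rangle$. Then $\gamma_\fs=\gamma+2\sum_\alpha A_\alpha^\flat\wedge k_\alpha$, so
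\begin{equation}\label{D-inv}
\Dir=\tfrac12\,\nu\cdot(k_1-h)+\gamma',\qquad \gamma'=\tfrac14\gamma+\tfrac12\sum_{\alpha\ge2}A_\alpha^\flat\wedge k_\alpha .
\end{equation}

The Cauchy--Schwarz step in the next proof is modelled on the one in~\cite{La1,La2}.

\begin{lemma}\label{estimate}
Every unit spinor $\chi\in\Delta$ satisfies $|\gamma\cdot\chi|<2h$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the $3$-form defined by $\chi$. Up to sign, the components of $\gamma\chi$ in the basis $\{\chi,e_i\chi\}$ are $\langle\gamma,\varphi\rangle$ and $\langle\gamma,\iota_{e_i}{\ast\varphi}\rangle$. Take $e_7=\nu$, and let $(\omega,\psi_\pm)$ be the $\mathrm{SU}(3)$-structure induced on $\nu^\perp$. Up to sign, these eight $3$-forms restrict on $\nu^\perp$ to $\psi_+$, $\psi_-$ and $\iota_{e_i}\omega\wedge\omega$ $(i\le6)$. The restrictions are mutually orthogonal, with squared norms $4$ or $2$. Since $\gamma$ is a form on $\nu^\perp$, Bessel's inequality gives $|\gamma\chi|^2\le4|\gamma|^2$. It remains to prove that $|\gamma|<h$.

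Let $m=\dim\fn\le6$. Choose an orthonormal basis $Y_1,\dots,Y_m$ adapted to the lower central series $\fn=\fn^1\supset\fn^2\supset\cdots$, with $Y_i\in\fn^{u_i}$ and $Y_i\perp\fn^{u_i+1}$. A structure constant $c_{ijk}=\langle[Y_i,Y_j],Y_k\rangle$ vanishes unless $u_k\ge u_i+u_j$. So each cyclic sum has at most one non-zero term, and
$$
|\gamma|^2=\sum_{i<j,\,k}c_{ijk}^2=-2\tr Ric_\fn=2\,(m\tr D^2-h^2).
$$
We must therefore show that $h^2/\tr D^2>2m/3$.

For $U=\mathrm{diag}(u_1,\dots,u_m)$, the formula for the Ricci tensor of a nilpotent Lie algebra gives
$$
-\tr D^2\,\tr U+h\tr(DU)=\tr(Ric_\fn\,U)=\tfrac12\sum_{i<j,\,k}(u_k-u_i-u_j)\,c_{ijk}^2\ge0 .
$$
By the Cauchy--Schwarz inequality, $h^2/\tr D^2\ge(\tr U)^2/\tr U^2$. So it suffices to check that
$$
\delta:=3\Big(\sum u_i\Big)^2-2m\sum u_i^2>0 .
$$
If all $u_i\le3$, then $(u_i-1)(3-u_i)\ge0$. Hence $m\sum u_i^2\le4m\sum u_i-3m^2\le\frac43(\sum u_i)^2$, and $\delta>0$.

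Otherwise, recall that the value $1$ occurs at least twice and that no value between $1$ and $\max u_i$ is skipped. Up to order, the $u_i$ are then $(1,1,2,3,4)$ or $(1,1,2,3,4,j)$ with $1\le j\le5$. In these cases $\delta=53$ and $\delta=-9j^2+66j-9>0$, respectively.
\end{proof}

\begin{proposition}\label{prop-tau1}
If $S$ has a left-invariant $\G$-structure with $\tau_1=0$ that induces the Einstein metric, then $K_\nu\in\mathfrak{g}_2$, and $K_A\ne0$ for some $A\in\fa$ orthogonal to $\nu$. In particular $r\ge2$, and $S$ is not completely solvable.
\end{proposition}

\begin{proof}
By~\eqref{dirac}, the left-invariant unit spinor $\chi$ satisfies $\Dir\chi=c\chi$ for a real constant $c$. In~\eqref{D-inv}, the vector $\nu$ anticommutes with $\gamma'$. The $2$-form $k_1$ commutes with both, since $K_\nu$ annihilates $\gamma$, $\fa$ and every $k_\alpha$. Hence
$$
c^2\chi=\Dir^2\chi=\Big(\gamma'^{\,2}-\tfrac14k_1^2-\tfrac14h^2\Big)\chi+\tfrac12h\,k_1\chi .
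$$
The operator in parentheses is symmetric and commutes with the skew-symmetric operator $k_1$. Taking the inner product with $k_1\chi$ gives $h|k_1\chi|^2=0$. So $K_\nu\in\mathfrak{g}_2$, and $|\gamma'\chi|^2=c^2+\frac14h^2$.

If $K_A=0$ for all $A\perp\nu$, then $\gamma'=\frac14\gamma$ and $|\gamma\chi|\ge2h$. This contradicts Lemma~\ref{estimate}. Finally, on a completely solvable group each $\ad A|_\fn$ is normal with real eigenvalues, so $K_A=0$.
\end{proof}

The same estimate gives an existence result once left-invariance is dropped.

\begin{proposition}\label{prop-rank2}
If $r\ge2$, the Einstein metric of $S$ is induced by a non-parallel $\G$-structure in the class $\X_2\oplus\X_3$.
\end{proposition}

\begin{proof}
By (S3) we may assume that all $K_A$ vanish. Let $A\in\fa$ be a unit vector orthogonal to $\nu$, and let $t$ be a function on $S$ with $dt=A^\flat$. Let $E\subset\Delta$ be an eigenspace of $\gamma^2$, with eigenvalue $b$. By Lemma~\ref{estimate}, there is $\kappa>0$ with $\kappa^2=h^2/4-b/16$.

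The operators $\nu$, $A$, $\gamma$ anticommute in pairs, so they preserve $E$. As $\nu$ and $A$ generate a quaternion algebra, $\dim E\ge4$. On $E\otimes\mathbb{C}$ the operator $P=i\kappa A+\frac14\gamma-\frac12h\nu$ satisfies $P^2=\kappa^2+b/16-h^2/4=0$. Its kernel thus has complex dimension at least two, and contains a non-zero null vector of the complex bilinear extension of the metric. After scaling, this vector is $\chi_1+i\chi_2$ with $\chi_1,\chi_2$ orthonormal.

The spinor $\chi=\re\big(e^{i\kappa t}(\chi_1+i\chi_2)\big)$ has unit length, and $\Dir\chi=\re\big(e^{i\kappa t}P(\chi_1+i\chi_2)\big)=0$. By~\eqref{dirac}, $\tau_0=\tau_1=0$. The structure is not parallel, because $\lambda\neq0$.
\end{proof}

\subsection{Coclosed structures}

The next theorem is due to Fern\'andez, Fino and Manero~\cite{FFM}, who work through the list of Einstein solvable Lie algebras. We need it for arbitrary $K_A$, and Table~\ref{table} shows that these maps affect the torsion. We therefore include a proof, which does not use the list.

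\begin{theorem}\label{coclosed}
No left-invariant coclosed $\G$-structure on $S$ induces the Einstein metric.
\end{theorem}

\begin{proof}
Suppose that $\varphi$ is such a structure. By Proposition~\ref{prop-tau1}, $K_\nu\in\mathfrak{g}_2$ and there is a unit vector $A\perp\nu$ in $\fa$ with $K:=K_A\neq0$.

The orthogonal complement $\fn_1$ of $[\fn,\fn]$ in $\fn$ generates $\fn$ and is invariant under all $S_B$ and $K_B$. So $B\mapsto S_B|_{\fn_1}$ is injective, and $K|_{\fn_1}\ne0$. By (S1), there is a plane $\Pi\subset\fn_1$ on which $K$ is a non-zero multiple of a rotation by $\pi/2$ and each $S_B$ is a scalar. Since the $S_B$ are simultaneously diagonalizable, $2\le r\le\dim\fn_1-1$. Thus either $r=3$ and $\fn$ is abelian, or $r=2$ and $\dim\fn_1\ge3$.

\smallskip
\noindent\emph{Case $r=3$.}
The three weights of the $S_B$ on $\fn$ are linearly independent, hence distinct. So every $K_B$ vanishes on $\Pi^\perp$ and is a multiple of $K$. Let $\mu\in\fa$ be the weight of $\Pi$.

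Let $\Gamma_Y\in\mathfrak{so}(7)\cong\Lambda^2$ denote $\nabla_Y$ acting on left-invariant fields. Then $\Gamma_B=K_B$ for $B\in\fa$, and $\Gamma_Y=Y\wedge\mu$ for $Y\in\Pi$. Up to a constant factor, the full torsion tensor is $T(Y,Z)=\langle\Gamma_Y,\iota_Z\varphi\rangle$. It is symmetric because $\varphi$ is coclosed~\cite{Ka}.

For $Y\in\Pi$ we have $T(Y,\cdot)=\varphi(Y,\mu,\cdot)$ and $T(B,Y)=0$. Symmetry gives $\varphi(Y,\mu,Z)=0$ for all $Z\in\fa\oplus\Pi$. Hence the orthogonal complex structure $|\mu|^{-1}\mu\times\cdot$ of $\mu^\perp$ maps $\Pi$ onto $\fn\cap\Pi^\perp$. It therefore preserves $\fn$ and $\fa\cap\mu^\perp$. So $\fa$ is associative, and $\ast\varphi|_\fn=\pm\vol_\fn$. The component of $d{\ast\varphi}$ in $\fa^*\otimes\Lambda^4\fn^*$ is then $\mp H^\flat\wedge\vol_\fn\ne0$, a contradiction.

\smallskip
\noindent\emph{Case $r=2$.}
We use~\eqref{split} with $e_1=\nu$ and $e_2=A$. Put $\xi=e_3$ and $\eta=\eta^3$, so that $\fn=\R\xi\oplus V$. For an endomorphism $B$ of $\fn$, let $B^*$ be the derivation of $\Lambda\fn^*$ that extends its transpose. Since $K_\nu\in\mathfrak{g}_2$ annihilates $\nu$ and $A$, it annihilates $\eta$, $\vol_V$ and each $\omega_i$.

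For $\rho\in\Lambda\fn^*$ we have $d\rho=d_\fn\rho-\eta^1\wedge(\ad\nu)^*\rho-\eta^2\wedge(\ad A)^*\rho$. The components of $d{\ast\varphi}=0$ along $\eta^1$, $\eta^2$ and $\eta^{12}$ are therefore
\begin{gather}
D^*\vol_V=-d_\fn(\eta\wedge\omega_2),\qquad (\ad A)^*\vol_V=d_\fn(\eta\wedge\omega_1),\label{ab}\\
D^*(\eta\wedge\omega_1)+(\ad A)^*(\eta\wedge\omega_2)=d_\fn\omega_3 .\label{c}
\end{gather}
Write $\vol_V=\iota_\xi\vol_\fn$. By~\eqref{ab}, the form $D^*\vol_V=\iota_{(h-D)\xi}\vol_\fn$ is exact. As $\fn$ is unimodular, its product with every closed $1$-form vanishes. This means that $(h-D)\xi\in[\fn,\fn]$. The map $h-D$ is invertible and preserves $[\fn,\fn]$, so $\xi\in[\fn,\fn]$. In particular $\dim\fn_1$ is $3$ or $4$.

\smallskip
Suppose that $\dim\fn_1=3$, say $\fn_1=\Pi\oplus\R Y_0$ with $KY_0=0$. Assume first that $K$ vanishes on $[\fn,\fn]$. For $Y\in\Pi$ and $Z\in\ker K$ we get $0=K[Y,Z]=[KY,Z]$. So $\Pi$ commutes with $Y_0$ and with $[\fn,\fn]$. By the Jacobi identity, $\fn_1+[\Pi,\Pi]$ is then a subalgebra. It has dimension at most four and contains $\fn_1$, which is impossible.

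Thus $K$ rotates the plane $[\fn,\fn]$. It follows that $[\fn,[\fn,\fn]]=0$, and that $D$ and $S_A$ are scalars on $[\fn,\fn]$. Let $\xi'=K\xi\ne0$, so that $V=\fn_1\oplus\R\xi'$. Evaluate~\eqref{c} on $(\xi',Y,Z)$ with $Y,Z\in\fn_1$. The right-hand side vanishes, because $\xi'$ is central and $\omega_3$ vanishes on the plane $[\fn,\fn]$. The left-hand side equals $\eta(K\xi')\,\omega_2(Y,Z)$. But $\eta(K\xi')=-|\xi'|^2\neq0$, and the non-degenerate form $\omega_2$ does not vanish on the hyperplane $\fn_1\subset V$. This is a contradiction.

\smallskip
Suppose finally that $\dim\fn_1=4$. Then $V=\fn_1$, $d_\fn\omega_i=0$ and $\Omega=d_\fn\eta\in\Lambda^2V^*$. For $B\in\fa$, let $z(B)$ be the eigenvalue of $S_B$ on $\xi$. Let $v(B)$ be the trace of $S_B|_V$, and $S_B^0$ its trace-free part. Equations~\eqref{ab} become
\begin{equation}\label{ab2}
\Omega\wedge\omega_2=-v(\nu)\vol_V\ne0,\qquad \Omega\wedge\omega_1=v(A)\vol_V .
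\end{equation}
Trace-free symmetric maps interchange $\Lambda^+V^*$ and $\Lambda^-V^*$, while skew-symmetric maps preserve them. So~\eqref{c} splits into
\begin{equation}\label{c2}
(z+\tfrac12v)(\nu)\,\omega_1+(z+\tfrac12v)(A)\,\omega_2+K^*\omega_2=0,\qquad
(S^0_\nu)^*\omega_1+(S^0_A)^*\omega_2=0 .
\end{equation}
As $K^*\omega_2\perp\omega_2$, the first equation gives $(z+\frac12v)(A)=0$. Also $(z+v)(A)=\langle H,A\rangle=0$. Hence $z(A)=v(A)=0$, and $\omega_1$ is orthogonal to the self-dual part $\Omega^+$ of $\Omega$. Moreover $K^*\omega_2\neq0$, since $D$ is positive definite.

Regard $2$-forms on $V$ as skew-symmetric endomorphisms. Then $Ric_\fn|_V=\frac12\Omega^2$, so by (S2) the map $S^0_\nu$ is a multiple of $\Omega^+\Omega^-$. Now $\omega_1$ anticommutes with $\Omega^+$ and commutes with $\Omega^-$. Hence $(S^0_\nu)^*\omega_1=0$, and~\eqref{c2} gives $(S_A^0)^*\omega_2=0$.

The kernel of $(S^0_A)^*$ in $\Lambda^+V^*$ is invariant under $K^*$. On this $3$-dimensional space $K^*$ is a non-zero skew-symmetric map. Its axis is $\Omega^+$, because $K^*\Omega=0$ and $\Omega^+\ne0$. The form $\omega_2$ is not parallel to the axis, as $K^*\omega_2\ne0$, and by~\eqref{ab2} it is not orthogonal to it. So the kernel is all of $\Lambda^+V^*$. Since $S^2_0V\cong\mathrm{Hom}(\Lambda^+V^*,\Lambda^-V^*)$, we get $S_A^0=0$. Together with $z(A)=v(A)=0$ this gives $S_A=0$, contradicting (S1).
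\end{proof}

\section{Classification of Einstein $\G$-structures}\label{sec-class}

\noindent
As in~\cite{MU}, a strict type is \emph{admissible} for a given sign of the scalar curvature if~\eqref{scal} does not rule it out. We disregard $\X_1\oplus\X_2$, which never occurs. The following result sharpens and extends \cite[Theorem~5.2]{MU}.

\begin{theorem}\label{main-warped}
For Einstein $\G$-structures the following hold.
\begin{enumerate}
\item[(i)] For zero or positive scalar curvature, an admissible strict type is realized by a warped structure if and only if it is not $\X_1\oplus\X_2\oplus\X_4$.
\item[(ii)] For negative scalar curvature, an admissible strict type is realized by a warped structure if and only if it is none of $\X_2$, $\X_3$, $\X_2\oplus\X_3$, $\X_1\oplus\X_2\oplus\X_4$.
\item[(iii)] The strict type $\X_2\oplus\X_3$ is realized by complete doubly warped structures of negative scalar curvature, both homogeneous and not locally homogeneous.
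\end{enumerate}
\end{theorem}

\begin{proof}
The warped examples, and the exclusion of $\X_2$, $\X_3$ and $\X_2\oplus\X_3$ in (ii), are in \cite[Theorem~5.2]{MU}. The exclusion of $\X_1\oplus\X_2\oplus\X_4$ is Theorem~\ref{no124}. Part (iii) is Corollary~\ref{cor-seven}, with $X=\R^4$ or a K3 surface.
\end{proof}

We turn to \emph{homogeneous} $\G$ manifolds, those on which the group of automorphisms of $\varphi$ acts transitively.

\begin{lemma}\label{reduction}
A homogeneous Einstein $\G$ manifold of negative scalar curvature is isomorphic to a simply connected solvable Lie group with a left-invariant $\G$-structure.
\end{lemma}

\begin{proof}
By B\"ohm and Lafuente~\cite{BL1,BL2}, a homogeneous Einstein manifold $M$ of negative scalar curvature is isometric to a simply connected Einstein solvmanifold. By Jablonski~\cite{Ja}, every transitive group of isometries of such a space contains a transitive solvable subgroup. So a connected solvable group, with Lie algebra $\mathfrak{r}$, acts transitively and effectively on $M$ and preserves $\varphi$.

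The last step is standard (compare~\cite{GW}). An element of $[\mathfrak{r},\mathfrak{r}]$ is ad-nilpotent, whereas the isotropy algebra acts faithfully and skew-symmetrically on the tangent space. Hence the isotropy algebra has a complement that contains $[\mathfrak{r},\mathfrak{r}]$, and this complement is an ideal. The corresponding subgroup has an open orbit, which is complete and so equals $M$. Its isotropy group is discrete, and therefore trivial, as $M$ is simply connected.
\end{proof}

\begin{theorem}\label{main-hom}
The strict types of homogeneous Einstein $\G$ manifolds of negative scalar curvature are exactly
\begin{gather*}
\X_4,\qquad \X_2\oplus\X_3,\qquad \X_2\oplus\X_4,\qquad \X_3\oplus\X_4,\\
\X_1\oplus\X_2\oplus\X_3,\qquad \X_1\oplus\X_3\oplus\X_4,\qquad \X_2\oplus\X_3\oplus\X_4,\qquad \X .
\end{gather*}
The first occurs on $\mathbb{H}^7$, and the other seven on $\mathbb{H}^5\times\mathbb{H}^2$.
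\end{theorem}

\begin{proof}
We go through the sixteen classes.

\smallskip
\noindent$\bullet$ \textbf{The class $\X_4$.} On $\mathbb{H}^7=\R\times\mathbb{C}^3$, the homogeneous structure $\varphi=e^{2t}\omega\wedge dt+e^{3t}\psi_+$ satisfies $d\varphi=3\,dt\wedge\varphi$ and $d{\ast\varphi}=4\,dt\wedge\ast\varphi$.

\smallskip
\noindent$\bullet$ \textbf{The other seven classes in the statement.} These are realized by Corollary~\ref{cor-seven}. A different example of type $\X_2\oplus\X_4$ is in~\cite{FR}.

\smallskip
\noindent$\bullet$ \textbf{The classes $\mathcal{P}$, $\X_1$ and $\X_1\oplus\X_2$.} The first two have non-negative scalar curvature by~\eqref{scal}, and the third is never a strict type.

\smallskip
\noindent$\bullet$ \textbf{The class $\X_2$.} A closed $\G$-structure with a complete Einstein metric is parallel \cite[Corollary~1.3]{Pa}.

\smallskip
\noindent$\bullet$ \textbf{The classes $\X_3$ and $\X_1\oplus\X_3$.} These are coclosed, so they are excluded by Lemma~\ref{reduction} and Theorem~\ref{coclosed}.

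\smallskip
\noindent$\bullet$ \textbf{The classes $\X_1\oplus\X_4$ and $\X_1\oplus\X_2\oplus\X_4$.} These are excluded by Corollary~\ref{cor-hom124}.
\end{proof}

What remains of \cite[Questions~5.3 and~5.4]{MU} is the following. By the results above, an example could be neither homogeneous nor warped.

\begin{question}
Is there an Einstein $\G$-structure of strict type $\X_3$ or $\X_1\oplus\X_2\oplus\X_4$? Is there an incomplete one of strict type $\X_2$ (a question of Bryant~\cite{Br})?
\end{question}

\section{Einstein doubly warped $\Spin$ manifolds}\label{sec-spin7}

\noindent
The torsion forms of a $\Spin$-structure $\phi$ are defined by $d\phi=\lambda_1\wedge\phi+\lambda_5$, where $\lambda_5$ is orthogonal to $w\wedge\phi$ for every $1$-form $w$. Since $|w\wedge\phi|^2=7|w|^2$, we have
\begin{equation}\label{lee}
7\langle\lambda_1,w\rangle=\langle d\phi,w\wedge\phi\rangle .
\end{equation}
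The four classes of~\cite{Fe} are $\mathcal{P}$ (parallel), $\Y_1$ ($\lambda_5=0$), $\Y_2$ ($\lambda_1=0$, called \emph{balanced}) and $\Y_1\oplus\Y_2$. Balanced structures correspond to chiral harmonic spinors of unit length, and examples on nilmanifolds are given in~\cite{BMM}. A non-parallel balanced structure can only be Einstein with negative scalar curvature (see \cite[Section~6]{MU}).

Let $X$ be a hyperk\"ahler $4$-manifold and $c=\sqrt2$. On $N=\R^4\times X$, with coordinates $(s,t,x,y)$ on $\R^4$, consider
\begin{equation}\label{metric8}
g=\big(ds^2+e^{2s}g_X\big)+\big(dt^2+e^{2ct}(dx^2+dy^2)\big).
\end{equation}
The second factor is a hyperbolic $3$-space of curvature $-2$, so $g$ is Einstein with $\lambda=-4$. For $p,q\in\R$ set
\begin{gather*}
\eta^0=e^{ct}dy,\qquad \eta^1=ds,\qquad \eta^2=dt,\qquad \eta^3=e^{ct}dx,\\
\omega_1+i\omega_2=e^{2s+i(ps+qt)}(\varpi_1+i\varpi_2),\qquad \omega_3=e^{2s}\varpi_3 .
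\end{gather*}
With $\varphi$ and $\ast\varphi$ as in~\eqref{split}, the $4$-form
$$
\phi=\eta^0\wedge\varphi+\ast\varphi=\eta^{0123}+\vol_V-\sum_i\kappa_i\wedge\omega_i,\qquad \kappa_i=\eta^{0i}+\star\eta^i ,
$$
is a $\Spin$-structure with metric~\eqref{metric8}.

\begin{theorem}\label{torsion-spin7}
The form $\phi$ is not closed, and
$$
\lambda_1=\tfrac47\big((q+4)\,ds+(2\sqrt2-p)\,dt\big).
$$
In particular, $\phi$ is balanced and not parallel for $(p,q)=(2\sqrt2,-4)$.
\end{theorem}

\begin{proof}
We have $d\eta^{0123}=0$ and
$$
d\kappa_1=c\,\eta^2\wedge\kappa_1,\qquad d\kappa_2=c\,\eta^2\wedge\kappa_2,\qquad d\kappa_3=2c\,\eta^2\wedge\kappa_3 .
$$
The differentials $d\omega_i$ are given by~\eqref{structure}, with $n=(0,0,1)$ and $\beta=p\,\eta^1+q\,\eta^2$. Hence
$$
d\phi=4\eta^1\wedge\vol_V-\sum_i\rho_i\wedge\omega_i\ne0,
$$
where
\begin{gather*}
\rho_1=(2\eta^1+c\,\eta^2)\wedge\kappa_1+\beta\wedge\kappa_2,\qquad
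\rho_2=(2\eta^1+c\,\eta^2)\wedge\kappa_2-\beta\wedge\kappa_1,\\
\rho_3=(2\eta^1+2c\,\eta^2)\wedge\kappa_3 .
\end{gather*}
If $w$ is a $1$-form on $V$, every term of $w\wedge\phi$ has odd degree in $V$. So $w\wedge\phi$ is orthogonal to $d\phi$.

If $w=\sum_{a=0}^3w_a\eta^a$, then $w\wedge\phi=w\wedge\vol_V-\sum_iw\wedge\kappa_i\wedge\omega_i$. For $u$ in the span of the $\eta^a$, the quaternion relations give
$$
\langle u\wedge\kappa_i,w\wedge\kappa_i\rangle=\langle u,w\rangle,\qquad
\langle u\wedge\kappa_1,w\wedge\kappa_2\rangle=-\langle u\wedge\kappa_2,w\wedge\kappa_1\rangle=\kappa_3(u,w).
$$
Since $|\omega_i|^2=2$ and $\kappa_3(\beta,w)=pw_2-qw_1$, we obtain
$$
\langle d\phi,w\wedge\phi\rangle=4w_1+2\big(6w_1+4cw_2-2(pw_2-qw_1)\big)=4(q+4)\,w_1+4(2c-p)\,w_2 .
$$
The result follows from~\eqref{lee}.
\end{proof}

This answers \cite[Question~7.8]{MU} and removes the exception from \cite[Theorem~7.7]{MU}.

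\begin{theorem}\label{main-spin7}
For each sign of the scalar curvature, every admissible strict type of $\Spin$-structure is realized by an Einstein manifold. For negative scalar curvature, each of the types $\Y_1$, $\Y_2$ and $\Y_1\oplus\Y_2$ has a homogeneous example, and $\Y_2$ also has complete examples that are not locally homogeneous.
\end{theorem}

\begin{proof}
Zero and positive scalar curvature are covered by \cite[Theorem~7.7]{MU}. For negative scalar curvature, the exponential cone $\mathbb{H}^8$ over the flat $\G$ manifold $\R^7$ is homogeneous of strict type $\Y_1$ \cite[Proposition~7.4]{MU}.

Theorem~\ref{torsion-spin7} gives the strict type $\Y_2$ for $(p,q)=(2\sqrt2,-4)$. For $(p,q)=(0,0)$ it gives $\Y_1\oplus\Y_2$: here $\lambda_1\ne0$, and $\lambda_5$ contains the non-zero term $(4\,ds-\lambda_1)\wedge\vol_V$.

If $X=\R^4$, these structures are homogeneous on $\mathbb{H}^5\times\mathbb{H}^3$. The proof is that of Corollary~\ref{cor-seven}, with $x$ and $y$ both scaled by $e^{-cb}$. If $X$ is a K3 surface, the metric~\eqref{metric8} is complete and has unbounded curvature.
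\end{proof}

\begin{thebibliography}{99}

\bibitem{ACFH} I. Agricola, S. G. Chiossi, T. Friedrich, J. H\"oll, Spinorial description of $\mathrm{SU}(3)$- and $\G$-manifolds, \emph{J. Geom. Phys.} \textbf{98} (2015), 535--555.

\bibitem{ADM} V. Apostolov, T. Dr\u{a}ghici, A. Moroianu, A splitting theorem for K\"ahler manifolds whose Ricci tensors have constant eigenvalues, \emph{Internat. J. Math.} \textbf{12} (2001), 769--789.

\bibitem{Bar} C. B\"ar, Real Killing spinors and holonomy, \emph{Comm. Math. Phys.} \textbf{154} (1993), 509--521.

\bibitem{BMM} G. Bazzoni, L. Mart\'in-Merch\'an, V. Mu\~noz, Spin-harmonic structures and nilmanifolds, arXiv:1904.01462.

\bibitem{BV} L. Bedulli, L. Vezzoni, The Ricci tensor of $\mathrm{SU}(3)$-manifolds, \emph{J. Geom. Phys.} \textbf{57} (2007), 1125--1146.

\bibitem{Be} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{BL1} C. B\"ohm, R. A. Lafuente, Homogeneous Einstein metrics on Euclidean spaces are Einstein solvmanifolds, \emph{Geom. Topol.} \textbf{26} (2022), 899--936.

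\bibitem{BL2} C. B\"ohm, R. A. Lafuente, Non-compact Einstein manifolds with symmetry, \emph{J. Amer. Math. Soc.} \textbf{36} (2023), 591--651.

\bibitem{Br} R. L. Bryant, Some remarks on $\G$-structures, \emph{Proceedings of G\"okova Geometry-Topology Conference 2005}, 75--109.

\bibitem{CMS} F. M. Cabrera, M. D. Monar, A. F. Swann, Classification of $\G$-structures, \emph{J. London Math. Soc.} \textbf{53} (1996), 407--416.

\bibitem{CI1} R. Cleyton, S. Ivanov, On the geometry of closed $\G$-structures, \emph{Comm. Math. Phys.} \textbf{270} (2007), 53--67.

\bibitem{CI2} R. Cleyton, S. Ivanov, Conformal equivalence between certain geometries in dimension 6 and 7, \emph{Math. Res. Lett.} \textbf{15} (2008), 631--640.

\bibitem{Fe} M. Fern\'andez, A classification of Riemannian manifolds with structure group $\Spin$, \emph{Ann. Mat. Pura Appl.} \textbf{143} (1986), 101--122.

\bibitem{FFM} M. Fern\'andez, A. Fino, V. Manero, $\G$-structures on Einstein solvmanifolds, \emph{Asian J. Math.} \textbf{19} (2015), 321--342.

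\bibitem{FG} M. Fern\'andez, A. Gray, Riemannian manifolds with structure group $\G$, \emph{Ann. Mat. Pura Appl.} \textbf{132} (1982), 19--45.

\bibitem{FR} A. Fino, A. Raffero, Einstein locally conformal calibrated $\G$-structures, \emph{Math. Z.} \textbf{280} (2015), 1093--1106.

\bibitem{Fo} U. Fowdar, $S^1$-quotient of $\Spin$-structures, \emph{Ann. Global Anal. Geom.} \textbf{57} (2020), 489--517.

\bibitem{GW} C. S. Gordon, E. N. Wilson, Isometry groups of Riemannian solvmanifolds, \emph{Trans. Amer. Math. Soc.} \textbf{307} (1988), 245--269.

\bibitem{He} J. Heber, Noncompact homogeneous Einstein spaces, \emph{Invent. Math.} \textbf{133} (1998), 279--352.

\bibitem{Ja} M. Jablonski, Strongly solvable spaces, \emph{Duke Math. J.} \textbf{164} (2015), 361--402.

\bibitem{Ka} S. Karigiannis, Flows of $\G$-structures, I, \emph{Q. J. Math.} \textbf{60} (2009), 487--522.

\bibitem{La1} J. Lauret, Einstein solvmanifolds are standard, \emph{Ann. of Math.} \textbf{172} (2010), 1859--1877.

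\bibitem{La2} J. Lauret, Ricci soliton solvmanifolds, \emph{J. Reine Angew. Math.} \textbf{650} (2011), 1--21.

\bibitem{MU} V. Manero, L. Ugarte, Einstein warped $\G$ and $\Spin$ manifolds, arXiv:1805.05858. Statement numbers refer to the version of May 2018.

\bibitem{Pa} A. Payne, Closed $\G$-structures with negative Ricci curvature, arXiv:2310.19553.

\end{thebibliography}

\end{document}
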